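\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\hom}{\textsf{\upshape hom}}
\newcommand{\win}{\textsf{\upshape win}}
\newcommand{\LC}{\textsf{\upshape C}}
\newcommand{\TD}{\mathcal{TD}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Counting Winning Strategies:\\ A Short Proof of Grohe's Tree Depth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Grohe showed that homomorphism counts from graphs of tree depth at most
  $k$ distinguish the same graphs as sentences of counting logic of
  quantifier rank at most $k$. We give a short, self-contained proof. By a
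  single inclusion--exclusion, the number of Duplicator's winning
  strategies in the $k$-round bijective pebble game on $G,H$ is a signed
  sum of homomorphism counts into $H$ from graphs of tree depth at most
  $k$. If these counts are the same for $G$ and $H$, then Duplicator has as
  many winning strategies on $G,H$ as on $G,G$, and hence at least one.
\end{abstract}

\section{Introduction}

A graph $G$ is determined up to isomorphism by the numbers $\hom(F,G)$ of
homomorphisms from all graphs $F$ to $G$. This theorem of
Lov\'asz~\cite{lov67} has a very short proof. By inclusion--exclusion, the
number of isomorphisms from $G$ to a graph $H$ of the same order is a signed
sum of numbers $\hom(F,H)$, and the sum is positive for $H=G$.

If $F$ is confined to a class of graphs, we obtain a coarser relation,
\emph{homomorphism indistinguishability} over that class. For planar graphs
it is quantum isomorphism~\cite{manrob20}. For graphs of tree width less
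than $k$ it is equivalence in the $k$-variable fragment of the counting
logic $\LC$~\cite{dvo10,delgrorat18}. Our subject is the corresponding
result for the fragment $\LC_k$ of quantifier rank at most $k$ and the class
$\TD_k$ of graphs of tree depth at most $k$.

\begin{theorem}[Grohe~\cite{gro20}]\label{theo:main}
  Let $k\ge1$, and let $G,G'$ be vertex-coloured graphs. Then the following
  statements are equivalent.
  \begin{enumerate}[label=\upshape(\roman*)]
  \item $\hom(F,G)=\hom(F,G')$ for every $F\in\TD_k$.
  \item No $\LC_k$-sentence distinguishes $G$ from $G'$.
  \end{enumerate}
\end{theorem}

Several proofs are known. Grohe~\cite{gro20} inverts two triangular systems
to pass from homomorphisms to ``past-preserving'' homomorphisms. He then
constructs Duplicator's moves in Hella's bijective pebble game~\cite{hel96}
round by round, using interpolation. Dawar, Jakl, and
Reggio~\cite{dawjakreg21} extend Lov\'asz's theorem to locally finite
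categories with pushouts and a proper factorisation system. They apply this
to the coalgebras of the Ehrenfeucht--Fra\"{\i}ss\'e comonad of Abramsky and
Shah~\cite{abrsha21}, and treat equality through an additional relation
symbol. The most elementary proof we know of is that of Fluck, Seppelt, and
Spitzer~\cite{flusepspi24,adlflusepspi26}, who follow
Dvo\v r\'ak~\cite{dvo10}. They build labelled graphs along construction
trees and give two inductive translations, one from homomorphism counts to
formulas and one, using interpolation, from formulas to linear combinations
of labelled graphs. The last two approaches can bound the number of
variables as well. Brinke, Dawar, and Pago~\cite{bridawpag26} recently
extended the theorem to graphs with weights in suitable semirings.

We show that the short proof of Lov\'asz's theorem already works if we
\emph{count winning strategies in place of isomorphisms}. The apparent
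obstacle, pointed out in~\cite{gro20}, is that arguments of this kind
identify vertices, which may increase the tree depth. However, a strategy is
a mapping defined on the forest of Spoiler's plays, and whether it wins
depends on only two kinds of pairs of nodes. Siblings need distinct values,
because Duplicator plays bijections, and comparable nodes are subject to the
winning condition. Identifying pairs of either kind leaves a forest of no
greater height. The converse direction is immediate from the same picture: a
winning strategy maps the homomorphisms into $G$ injectively to
homomorphisms into $G'$.

Thus the proof needs no interpolation, no labelled graphs, no translation
between formulas and graphs, and no category theory. Apart from Hella's
classical lemma, whose proof we include, it consists of one observation
about forests, one inclusion--exclusion, and one injection.

The closest earlier work is~\cite{dawjakreg21}. Its categorical theorem also
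rests on inclusion--exclusion, and the identification of siblings is
implicit in its quotients of coalgebras. Tree unfoldings are combined with
Lov\'asz's method in~\cite{delgrorat18}, too. Viewing strategies as mappings
on the forest of plays, and lifting homomorphisms to this forest, are ideas
from~\cite{abrsha21}. That a node may be identified with an ancestor
underlies both the minor-monotonicity of tree depth~\cite{nesoss12} and the
shrinking epimorphisms of~\cite{gro20}. Our contribution is the direct count
of strategies, which deals with bijectivity, equality, and adjacency all at
once and makes the surrounding machinery unnecessary.

After the preliminaries, Section~\ref{sec:count} gives the proof and
Section~\ref{sec:disc} records two by-products.

\section{Preliminaries}

\subsection{Graphs and Homomorphisms}

As in~\cite{gro20}, graphs are finite, undirected, and loopless, and every
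vertex has a colour, taken from an arbitrary set. The \emph{order} of $G$ is
its number of vertices. A \emph{homomorphism} $h:F\to G$ is a
colour-preserving mapping $V(F)\to V(G)$ that sends edges to edges.

\subsection{Graphs of Bounded Tree Depth}

A \emph{forest} is a finite set with a partial order $\preceq$ in which the
nodes below any given node form a chain. Its \emph{height} is the largest
number of nodes in a chain. The minimal nodes are the \emph{roots}; every
other node $t$ has a \emph{parent}, the largest $s\prec t$. Nodes $s,t$ are
\emph{comparable} if $s\preceq t$ or $t\preceq s$. Two distinct nodes are
\emph{siblings} if they have the same parent or are both roots.

An \emph{elimination forest} of a graph $F$ is a forest on $V(F)$ in which
adjacent vertices of $F$ are comparable. The class $\TD_k$ consists of the
graphs that have an elimination forest of height at most $k$.

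\subsection{First-Order Logic with Counting}

The formulas of $\LC$ are built from the atoms $x=y$, $E(x,y)$, and ``$x$
has colour $c$'' by Boolean connectives and the quantifiers
$\exists^{\ge p}x$ (``there are at least $p$ vertices $x$''). A formula
belongs to $\LC_j$ if its quantifiers are nested at most $j$ deep.

We write tuples of vertices as words. For words $s$ over $V(G)$ and $t$ over
$V(H)$ of the same length $\ell$, we write $G,s\equiv_jH,t$ if $s$ in $G$
and $t$ in $H$ satisfy the same $\LC_j$-formulas $\phi(x_1,\ldots,x_\ell)$.
Thus $\equiv_0$ means agreement on all atoms. If both words are empty, we
write $G\equiv_jH$.

\subsection{The Bijective Pebble Game}

The game is played for $k$ rounds on graphs $G,H$ of the same order. In
round $i$, Duplicator offers a bijection $V(G)\to V(H)$, and Spoiler selects
a vertex $v_i$ of $G$ together with its image $w_i$. Duplicator wins if
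$G,v_1\ldots v_k\equiv_0H,w_1\ldots w_k$.

Since we are going to count strategies, we define them formally. The
\emph{forest of plays} $T=T_k(G)$ consists of the nonempty words over $V(G)$
of length at most $k$, ordered by the prefix relation. Its height is at most
$k$. Let $\lambda:T\to V(G)$ send each word to its last letter, and give
each node $s$ the colour of $\lambda(s)$. For a mapping $\sigma:T\to V(H)$
and a word $s=v_1\ldots v_j$ with $0\le j\le k$, let
\[
  \sigma^*(s):=\sigma(v_1)\,\sigma(v_1v_2)\ldots\sigma(v_1\ldots v_j)
\]
be the word of Duplicator's answers. We call $\sigma$ a \emph{winning
strategy on $G,H$} if
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} $\sigma(s)\ne\sigma(t)$ for all siblings $s,t\in T$, and
\item\label{W2} $G,s\equiv_0H,\sigma^*(s)$ for all $s\in T$.
\end{enumerate}
As $G$ and $H$ have the same order, \ref{W1} says that $v\mapsto\sigma(sv)$
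is a bijection for every word $s$ of length less than $k$. Note that
$\lambda$ is a winning strategy on $G,G$.

\begin{lemma}[Hella~\cite{hel96}]\label{lem:hella}
  Graphs $G,H$ of the same order satisfy $G\equiv_kH$ if and only if there
  is a winning strategy $\sigma:T_k(G)\to V(H)$.
\end{lemma}

\begin{proof}
  We first show that $G,s\equiv_{j+1}H,t$ holds if and only if
  $G,s\equiv_0H,t$ and there is a bijection $f:V(G)\to V(H)$ with
  $G,sv\equiv_jH,tf(v)$ for all $v$. The condition is sufficient, because
  every $\LC_{j+1}$-formula is a Boolean combination of atoms and formulas
  $\exists^{\ge p}y\,\phi$ with $\phi\in\LC_j$, and $f$ matches the
  witnesses for $y$. For necessity, divide the finitely many pairs $(G,sv)$
  and $(H,tw)$ into $\equiv_j$-classes. Among these pairs, each class is
  defined by some $\phi\in\LC_j$, a conjunction of formulas separating it
  from the other classes. The formulas $\exists^{\ge p}y\,\phi$ show that
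  the class has equally many members on both sides, and this yields $f$.

  If $G\equiv_kH$, we can therefore define $\sigma$ level by level, putting
  $\sigma(sv):=f(v)$, so that $G,s\equiv_{k-|s|}H,\sigma^*(s)$ for all words
  $s$ of length at most $k$. This $\sigma$ is winning. Conversely, a winning
  $\sigma$ satisfies these equivalences by downward induction on $|s|$, and
  the empty word gives $G\equiv_kH$.
\end{proof}

\section{Counting Winning Strategies}\label{sec:count}

Fix $k\ge1$ and a graph $G$, and let $T=T_k(G)$. A \emph{test} is a
condition on an unordered pair of distinct nodes $s,t\in T$ of one of two
forms:
\begin{itemize}
\item an \emph{equation} $s\doteq t$, where $s,t$ are siblings or comparable;
\item an \emph{edge test} $E(s,t)$, where $s,t$ are comparable.
\end{itemize}
A mapping $\sigma:T\to V(H)$ \emph{passes} the former if
$\sigma(s)=\sigma(t)$ and the latter if $\sigma(s)\sigma(t)\in E(H)$. Let
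$P(\sigma)$ be the set of tests that $\sigma$ passes. For a set $B$ of
tests, let $N_B(H)$ be the number of colour-preserving mappings
$\sigma:T\to V(H)$ with $P(\sigma)\supseteq B$.

\begin{lemma}\label{lem:merge}
  Let $B$ be a set of tests. Then either $N_B(H)=0$ for all graphs $H$, or
  there is an $F_B\in\TD_k$ such that $N_B(H)=\hom(F_B,H)$ for all graphs
  $H$.
\end{lemma}

\begin{proof}
  Starting from the coloured nodes of $T$, identify $s$ with $t$ for every
  equation $s\doteq t$ in $B$, and insert an edge for every edge test in
  $B$. If this identifies nodes of different colours or creates a loop, then
  $N_B$ is zero. Otherwise we obtain a graph $F_B$ whose homomorphisms to
  $H$ correspond exactly to the mappings counted by $N_B(H)$. To find an
  elimination forest of $F_B$, we carry out the identifications in the
  forest $T$.

  First take all equations between siblings. Each resulting class consists
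  of roots or of nodes with a common parent $p$. In the second case, let the
  class of $p$ be its parent. The classes then form a forest of the same
  height as $T$, and comparable nodes have comparable classes. So each
  remaining test now concerns two comparable, possibly equal, nodes.

  Then take the remaining equations one at a time. For an equation between
  nodes $s\prec t$, delete $t$, keeping the order on the other nodes, and
  replace $t$ by $s$ in all tests. This leaves a forest of no greater
  height. All tests still concern comparable nodes, because a node $u$
  comparable with $t$ is comparable with $s$: either $s\prec t\preceq u$, or
  both $s$ and $u$ lie in the chain below $t$.

  In the end we have a forest on $V(F_B)$ of height at most $k$ in which the
  ends of every edge are comparable.
\end{proof}

Let $\win(G,H)$ be the number of winning strategies on $G,H$, and let
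$A:=P(\lambda)$.

\begin{lemma}\label{lem:count}
  For every graph $H$ of the same order as $G$,
  \begin{equation}\label{eq:win}
    \win(G,H)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}\,N_B(H),
  \end{equation}
  where $B$ ranges over sets of tests.
\end{lemma}

\begin{proof}
  Siblings have different last letters, so \ref{W1} says that $\sigma$ and
  $\lambda$ pass the same tests on siblings, namely none. Condition~\ref{W2}
  says that $\sigma$ preserves colours and that $\sigma$ and $\lambda$ pass
  the same tests on comparable nodes. Hence the winning strategies are the
  colour-preserving $\sigma$ with $P(\sigma)=A$. A colour-preserving
  $\sigma$ contributes
  $\sum_{A\subseteq B\subseteq P(\sigma)}(-1)^{|B\setminus A|}$ to the
  right-hand side of~\eqref{eq:win}. This is $1$ if $P(\sigma)=A$ and $0$
  otherwise.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
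  Either statement forces $G$ and $G'$ to have the same order: for (i)
  consider the one-vertex graphs, and for (ii) the sentences
  $\exists^{\ge p}x\,(x=x)$.

  (i)$\implies$(ii). By Lemma~\ref{lem:merge}, we have $N_B(G')=N_B(G)$ for
  all $B$. Lemma~\ref{lem:count} then gives
  \[
    \win(G,G')=\win(G,G)\ge1,
  \]
  because $\lambda$ wins on $G,G$. By Lemma~\ref{lem:hella}, $G\equiv_kG'$.

  (ii)$\implies$(i). By Lemma~\ref{lem:hella}, there is a winning strategy
  $\sigma$ on $G,G'$. Let $F$ be a graph with an elimination forest of
  height at most $k$. We lift each homomorphism $h:F\to G$ to the mapping
  \[
    \hat h:V(F)\to T,\qquad \hat h(u):=h(u_1)\ldots h(u_j),
  \]
  where $u_1\prec\cdots\prec u_j=u$ is the chain of all vertices
  $\preceq u$. Then $\lambda\circ\hat h=h$, and $\hat h$ sends adjacent
  vertices to comparable nodes. By~\ref{W2}, $\sigma\circ\hat h$ is
  therefore a homomorphism $F\to G'$.

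  If $g,h:F\to G$ are distinct, choose a $\preceq$-minimal $u$ with
  $g(u)\ne h(u)$. Then $\hat g(u)$ and $\hat h(u)$ are siblings, so
  $\sigma(\hat g(u))\ne\sigma(\hat h(u))$ by~\ref{W1}. Thus
  $h\mapsto\sigma\circ\hat h$ is injective, and $\hom(F,G)\le\hom(F,G')$.
  Exchanging $G$ and $G'$ gives equality.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Explicit Distinguishing Graphs}

Grohe~\cite{gro20} remarks that finitely many homomorphism counts, depending
only on $G$ and $k$, suffice to test equivalence with $G$. Our proof
exhibits suitable graphs as quotients of the forest of plays.

\begin{corollary}
  Let $G,G'$ be graphs of order $n$ with $G\not\equiv_kG'$. Then
  $\hom(F_B,G)\ne\hom(F_B,G')$ for one of the graphs $F_B\in\TD_k$ with
  $B\supseteq A$. These graphs depend only on $G$ and $k$, and their order
  is at most $n+n^2+\cdots+n^k$.
\end{corollary}

\begin{proof}
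  We have $\win(G,G')=0<\win(G,G)$, so some term of~\eqref{eq:win} differs
  for $H=G$ and $H=G'$. The order of $F_B$ is at most $|T|$.
\end{proof}

\begin{example}
  Let $k=2$, let there be a single colour, and let $G$ be an edge with ends
  $a,b$. Then $T=\{a,b,aa,ab,ba,bb\}$ and
  \[
    A=\{a\doteq aa,\;b\doteq bb,\;E(a,ab),\;E(b,ba)\},
  \]
  so $F_A$ is the graph $2K_2$ with two disjoint edges. Adding $a\doteq b$
  gives the path $P_3$ on three vertices, and adding any other test creates
  a loop. For $H$ of order $2$ we obtain
  $\win(G,H)=\hom(2K_2,H)-\hom(P_3,H)$. This is $4-2=2$ if $H$ has an edge,
  and $0$ if not.
\end{example}

\subsection{Relational Structures}

The extension to structures over a finite relational vocabulary, sketched
in~\cite{gro20} and proved in~\cite{dawjakreg21}, needs no further argument.
In an elimination forest of a structure, the entries of each tuple in a
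relation must be pairwise comparable. Accordingly, we drop the colours and
replace the edge tests by tests $R(s_1,\ldots,s_r)$ on pairwise comparable,
not necessarily distinct, nodes. Then $F_B$ is defined for every $B$, and
all proofs read as before.

\section{Concluding Remarks}

Theorem~\ref{theo:main} holds for the same reason as Lov\'asz's theorem: the
witnesses of the equivalence can be counted by counting homomorphisms, and
every graph is equivalent to itself. The proof also explains why quantifier
rank and tree depth match exactly. Both appear as the height of the forest
of plays, which records Spoiler's moves and supplies the elimination forests
of all graphs in~\eqref{eq:win}.

\end{document}
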